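\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Exact approximation order for discrete groups]{Exact approximation order for arbitrary discrete groups in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a non-elementary discrete group of isometries of a proper CAT$(-1)$ space, with finite critical exponent and non-arithmetic length spectrum. Every non-elementary Kleinian group is an example. We prove that for every limit point $\xi$, and every function $\psi(r)=o(r)$ with $\log\psi(e^{-t})$ uniformly continuous, the conical limit points that are exactly $\psi$-approximable by $\Gamma\xi$ have the same Hausdorff dimension as all the $\psi$-approximable ones. We assume no geometric finiteness, no regular measure, no separation of the orbit and no convergent series, and the limit set may be a Cantor set. The method also gives geodesic rays with exactly prescribed excursions. The hypotheses on the length spectrum and on the continuity of $\psi$ cannot be dropped. For trees, and for limit sets of zero length, the conclusion is equivalent to non-arithmeticity.
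\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns points that can be approximated to a prescribed order and no better. The problem comes from the real line. For a non-increasing function $\psi$, put
\[
W_\psi:=\Big\{x\in\R:\Big|x-\frac pq\Big|<\psi(q)\text{ for infinitely many }\frac pq\Big\},\qquad E_\psi:=W_\psi\setminus\bigcup_{0<c<1}W_{c\psi}.
\]
Jarn\'ik \cite{Jar} found points of $E_\psi$ whenever $\psi(q)=o(q^{-2})$, and Beresnevich, Dickinson and Velani \cite{BDV} asked how large this set is. The answer is due to Bugeaud \cite{Bu} and, in full, to Bugeaud and Moreira \cite{BuMo}. We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$.

\begin{thm}\label{classical}
If $\psi$ is non-increasing and $\psi(q)=o(q^{-2})$, then $\dim E_\psi=\dim W_\psi$.
\end{thm}

There are now analogues for complex numbers \cite{HX}, vectors \cite{BS}, weighted vectors \cite{BF} and matrices \cite{HLW}.

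Since Patterson \cite{Pat}, the rationals have been viewed as one example of an orbit of a discrete group on the boundary of a hyperbolic space. Fishman, Simmons and Urba\'nski \cite{FSU} extended the theorems of Dirichlet, Jarn\'ik and Jarn\'ik--Besicovitch to arbitrary non-elementary discrete groups and arbitrary orbits. Exact approximation in this setting was first studied by Bandi, Ghosh and Nandi \cite{BGN}, who asked for a general theory. They proved the equality of dimensions for well-separated, well-distributed subsets of an Ahlfors regular space in which all annuli have definite measure, under a convergence hypothesis that makes $W_\psi$ a null set. Their theorem applies to orbits of fixed points of lattices and of certain geometrically finite groups with connected limit set.

Each of these assumptions excludes basic examples. Schottky limit sets have empty annuli at all scales. Patterson--Sullivan measures of groups with cusps are usually not Ahlfors regular, and those of geometrically infinite groups may give no mass to the conical limit set. The orbit of a typical limit point is not well separated. Moreover, it is observed in \cite{BGN} that the conclusion is false for a free group acting on its Cayley tree. So one has to ask:

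\begin{center}
\textit{For which groups and which orbits does exactness cost no dimension?}
\end{center}

We show that mixing of the geodesic flow can replace all of these assumptions.

Here is our setting. Let $(X,\rho)$ be a proper CAT$(-1)$ space with base point $o$, and give $\partial X$ the visual metric $d(x,y)=e^{-(x|y)_o}$ of Bourdon \cite{Bou}. In the ball model of $\mathbb H^n$ with $o=0$, this is half the Euclidean distance. Throughout, $\Gamma$ is a non-elementary discrete group of isometries of $X$ with critical exponent $\delta<\infty$. We write $|g|=\rho(o,go)$, and denote the limit set by $\Lambda$ and the conical limit set by $\Lambda_c$. The length spectrum of $\Gamma$ is \emph{non-arithmetic} if the translation lengths of its loxodromic elements generate a dense subgroup of $\R$. This always holds when $X$ is a rank one symmetric space \cite{Kim}. For manifolds of pinched negative curvature it is equivalent to topological mixing of the geodesic flow on its non-wandering set \cite{Dal2}.

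For $\xi\in\Lambda$ and $\psi:(0,1]\to(0,\infty)$, define
\begin{align*}
W_\psi(\xi)&:=\{x\in\Lambda_c\setminus\Gamma\xi: d(x,g\xi)<\psi(e^{-|g|})\text{ for infinitely many }g\in\Gamma\},\\
E_\psi(\xi)&:=W_\psi(\xi)\setminus\bigcup_{0<c<1}W_{c\psi}(\xi).
\end{align*}
We always write
\[
\psi(e^{-t})=e^{-t-\varphi(t)},\qquad \underline\lambda(\psi):=\liminf_{r\to0}\frac{\log\psi(r)}{\log r},
\]
and call $\psi$ \emph{admissible} if $\varphi$ is uniformly continuous and tends to infinity. Examples are $cr^\lambda(\log(e/r))^{-a}$ with $\lambda>1$, or with $\lambda=1$ and $a>0$. The ratio $\psi(r)/r$ may tend to zero arbitrarily slowly, and $\psi$ need not be monotonic. Our main result is the following.

\begin{thm}\label{main}
Suppose that the length spectrum of $\Gamma$ is non-arithmetic. Then for every $\xi\in\Lambda$ and every admissible $\psi$,
\[
\dim E_\psi(\xi)=\dim W_\psi(\xi).
\]
The common value is $\delta/\underline\lambda(\psi)$ if the ray $[o,\xi)$ stays at bounded distance from $\Gamma o$. The same is true if $\xi\in\Lambda_c$ and the lower limit defining $\underline\lambda(\psi)$ is a limit.
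\end{thm}

The proof also gives an exactness principle for geodesic excursions. Let $x(t)$ be the unit speed ray from $o$ to $x$.

\begin{thm}\label{excursions}
Suppose that the length spectrum of $\Gamma$ is non-arithmetic. Let $F:X\to\R$ be uniformly continuous and $\Gamma$-invariant, and let $\varphi:[0,\infty)\to\R$ be uniformly continuous and tend to infinity. Then
\[
\dim\Big\{x\in\Lambda_c:\limsup_{t\to\infty}\big(F(x(t))-\varphi(t)\big)=0\Big\}
=\dim\Big\{x\in\Lambda_c:\limsup_{t\to\infty}\big(F(x(t))-\varphi(t)\big)\geq0\Big\}.
\]
\end{thm}

Neither the hypothesis on the length spectrum nor the uniform continuity can be removed from Theorem \ref{main}.

\begin{thm}\label{sharp}
Let $\xi$ be fixed by a loxodromic element of $\Gamma$.
\begin{enumerate}
\item Suppose that $X$ is a tree or that $\mathcal H^1(\Lambda)=0$. If the length spectrum is arithmetic, there is a non-decreasing admissible $\psi$ with $\dim W_\psi(\xi)>0$ and $E_\psi(\xi)=\emptyset$.
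\item Suppose that $\Gamma$ is convex cocompact and $\delta<1/2$. For every $\lambda>1$ there is a non-decreasing function $\psi(r)\asymp r^\lambda$ with $E_\psi(\xi)=\emptyset$.
\end{enumerate}
\end{thm}

\subsection{Remarks}
\begin{enumerate}
\item If $\psi$ is non-decreasing and tends to zero, our sets are the intersections with $\Lambda_c\setminus\Gamma\xi$ of the sets $W_\psi(Q,R)$ and $E_\psi(Q,R)$ of \cite{BGN}, where $Q=\Gamma\xi$ and $R(\zeta)=\max\{e^{-|g|}:g\xi=\zeta\}$. The restriction to conical points follows \cite{FSU}. For geometrically finite groups it removes only a countable set.
\item Theorem \ref{main} includes the divergence case, as Theorem \ref{classical} does. It does not formally contain the theorem of \cite{BGN}, which needs no group and allows discontinuous $\psi$. By Theorem \ref{sharp}(2), such functions cannot be allowed for general groups. We make no claim about Hausdorff measure at the critical dimension.
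\item The construction in \cite{BGN} places $x$ in a thin annulus around an approximating point. Similarly, Parkkonen and Paulin \cite{PP} prescribe a penetration depth by moving an endpoint continuously. In a Cantor set neither is possible. We keep an excursion fixed and change the \emph{time} at which it occurs. An excursion that is too deep now is too shallow much later, so at some intermediate time it is exactly right. Non-arithmeticity lets us arrive at that time with arbitrary precision.
\item The excursions are cut out of rays ending in $W_\psi(\xi)$ itself. So the proof needs no formula for $\dim W_\psi(\xi)$, and we know of none in this generality.
\end{enumerate}

\section{Preliminaries}

\subsection{Hyperbolic metric spaces}
We refer to \cite[Chapters 3 and 4]{DSU} and \cite{NS} for the facts in this paragraph. Put $\overline X=X\cup\partial X$. The Gromov product $(y|z)=(y|z)_o$ extends to a continuous map $\overline X\times\overline X\to[0,\infty]$, which is infinite only when $y=z\in\partial X$. Inside Gromov products we write $g$ for $go$. We have
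\begin{equation}\label{tri}
e^{-(y|z)}\leq e^{-(y|y')}+e^{-(y'|z)}\qquad(y,y',z\in\overline X).
\end{equation}
Consequently $(y|z)\geq\min\{(y|y'),(y'|z)\}-1$, and for $A\geq1$,
\begin{equation}\label{stable}
(y|y')\geq(y|z)+A\quad\Longrightarrow\quad|(y'|z)-(y|z)|\leq2e^{-A}.
\end{equation}
The definition of the Gromov product gives
\begin{equation}\label{move}
(gy|gz)=(y|z)+|g|-(g\inv|y)-(g\inv|z).
\end{equation}
In particular $|gh|=|g|+|h|-2(g\inv|h)$ and $(g|gz)=|g|-(g\inv|z)$. Let $y(t)$ be the point of $[o,y]$ at distance $t$ from $o$, and let $gy(t)$ mean $g(y(t))$. Comparison with $\mathbb H^2$ gives
\begin{equation}\label{thin}
\rho(y(t),z(t))\leq e^{t-(y|z)}\qquad(0\leq t\leq(y|z)),
\end{equation}
and likewise at any other base point. Conversely, $\rho(y(t),z(t))\leq R$ implies $(y|z)\geq t-R-2$. By convexity, two unit speed segments whose corresponding endpoints are $R$-close are $R$-close throughout. Finally, for every $p\in X$ and $h\in\Gamma$,
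\begin{equation}\label{count}
\#\{g\in\Gamma:\rho(gp,ho)\leq R\}\leq\#\{g\in\Gamma:|g|\leq2R\}<\infty.
\end{equation}

The next lemma is standard.

\begin{lem}\label{connect}
There are $C_0\geq1$ and a finite set $\cF\subset\{f\in\Gamma:|f|\leq C_0\}$ such that for all $y,z\in\overline X$ some $f\in\cF$ satisfies $(y|fz)\leq C_0$.
\end{lem}
\begin{proof}
As $\Gamma$ fixes no point of $\partial X$, each pair $(y,z)$ admits an $f\in\Gamma$ with $(y|fz)<\infty$. Now use continuity and the compactness of $\overline X\times\overline X$.
\end{proof}

We fix $\cF$ and $C_0$, and put $C=4C_0+2$. Non-arithmeticity enters the proofs of Theorems \ref{main} and \ref{excursions} only through the following lemma, which is a form of Dal'Bo's mixing theorem \cite{Dal2}.

\begin{lem}\label{tune}
Suppose that the length spectrum is non-arithmetic, and let $\eps,V>0$. There are $v_0>0$ and a finite set $\cC\subset\{c\in\Gamma:|c|\geq2C+1\}$ with the following property. For all $\gamma,w\in\Gamma$ and $v\in[v_0,v_0+V]$, some $c\in\cC$ satisfies
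\[
(\gamma\inv|c)\leq C-1,\qquad((\gamma c)\inv|w)\leq C-1,\qquad\big||\gamma cw|-|\gamma|-|w|-v\big|<\eps.
\]
\end{lem}
\begin{proof}
Choose loxodromic elements $h_1,\dots,h_m$, with translation lengths $\ell_i$ and fixed points $h_i^\pm$, and a finite set of vectors $\mathbf k\in\Z^m$ for which the numbers $\sum k_i\ell_i$ are $\eps/2$-dense in $[-8C_0,V+8C_0]$. Choose $f_2,\dots,f_m\in\Gamma$ with $f_ih_i^+\neq h_{i-1}^-$, and put
\[
c'=c'(n,\mathbf k)=h_1^{n+k_1}f_2h_2^{n+k_2}\cdots f_mh_m^{n+k_m}.
\]
Let $n\to\infty$. Each sequence $|h_i^n|-n\ell_i$ converges. So \eqref{move} and induction on $m$ show that $c'o\to h_1^+$, that $(c')\inv o\to h_m^-$, and that
\[
|c'|=v_0(n)+\textstyle\sum k_i\ell_i+o(1),
\]
where $v_0(n)$ is $n\sum\ell_i$ plus a constant independent of $\mathbf k$.

Given $\gamma$ and $w$, take $f,f'\in\cF$ with $(\gamma\inv|fh_1^+)\leq C_0$ and $(h_m^-|f'w)\leq C_0$. Put $p=(\gamma f)\inv$, $q=f'w$ and $c=fc'f'$. Then $(p|h_1^+)\leq2C_0$. By \eqref{stable}, $(p|c')=(p|h_1^+)+o(1)$. Hence $((c')\inv p|h_m^-)\to\infty$, and so $((c')\inv p|q)=(h_m^-|q)+o(1)$. All these estimates are uniform in $\gamma$ and $w$. For large $n$ they give the first two inequalities, and also
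\[
|\gamma cw|=|p|+|q|-2(p|h_1^+)-2(h_m^-|q)+|c'|+o(1).
\]
The sum of the first four terms is independent of $n$ and $\mathbf k$, and differs from $|\gamma|+|w|$ by at most $8C_0$. Fix one large $n$ and put $v_0=v_0(n)$. A suitable $\mathbf k$ then gives the third inequality.
\end{proof}

\subsection{Hausdorff measure}
We use the mass distribution principle and its converse, Frostman's lemma. The latter says that a Borel subset of a compact metric space with positive $\mathcal H^s$-measure carries a probability measure $\mu$ with $\mu(B(x,r))\ll r^s$ (see \cite{How}). We also need two known results. The first extends the theorem of Bishop and Jones \cite{BJ}.

\begin{thm}[{\cite[Theorem 1.2.1]{DSU}}]\label{BJ}
We have $\dim\Lambda_c=\delta$. For each $0<\delta'<\delta$ there are a compact Ahlfors $\delta'$-regular set $J\subset\partial X$ and a constant $R_0$ such that all the rays $[o,z)$, $z\in J$, stay within $R_0$ of $\Gamma o$.
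\end{thm}

\begin{thm}[{\cite[\S1.4]{FSU}}]\label{JB}
If $\xi\in\Lambda_c$ and $\lambda>1$, the set of $x\in\Lambda_c$ with $\limsup_{|g|\to\infty}(x|g\xi)/|g|\geq\lambda$ has dimension $\delta/\lambda$.
\end{thm}

\subsection{Clean rays}
Between excursions we need rays that create no good approximations. The ray $[o,\xi)$ may be dense in the non-wandering set, so we cannot avoid all of its long segments. We avoid the segments that are long compared with their starting time.

\begin{defn}
Fix $\xi\in\Lambda$. A point $z\in\partial X$ is \emph{$(R,\theta,K)$-clean} if, for all $g\in\Gamma$ and $t,u,l\geq0$,
\[
\rho\big(z(t+v),g\xi(u+v)\big)\leq R\ \text{ for all }v\in[0,l]\quad\Longrightarrow\quad l\leq\theta u+K.
\]
\end{defn}

The proof of the next lemma is a potential argument of the kind used for badly approximable points (compare \cite{FSU}).

\begin{lem}\label{clean}
Let $J$ and $\delta'$ be as in Theorem \ref{BJ}, and let $0<\delta_1<\delta'$, $R\geq1$ and $0<\theta<1$. There are $K>0$ and a probability measure $\nu$ on $J$ such that $\nu(B(z,r))\ll r^{\delta_1}$ and every point of $\supp\nu$ is $(R,\theta,K)$-clean.
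\end{lem}
\begin{proof}
Let $M$ be large, and put $K=3M+2R+4$ and $r_n=e^{-nM}$. A ball of level $n$ is a closed ball of radius $r_n$ in $J$. By Ahlfors regularity, in each such ball we can choose $\gg e^{\delta'M}$ balls of level $n+1$ at mutual distances greater than $r_{n+1}$. We call them its children.

For integers $n,u\geq0$ and $g\in\Gamma$, define the \emph{obstacle}
\[
\big\{z\in J:\rho\big(z(nM+v),g\xi(u+v)\big)\leq R+1\text{ for }0\leq v\leq\theta u+K-2M\big\}.
\]
Every point of $J$ that is not clean lies in an obstacle: advance $t$ to the next multiple of $M$, and round the corresponding value of $u$ down. The obstacle has diameter at most $r_{n+j}$, where $j=1+\lfloor\theta u/M\rfloor$. We say that it is \emph{born} at level $n$ and \emph{due} at level $n+j$. By \eqref{thin} and \eqref{count}, for each $u$ a ball of level $n$ meets at most $N$ obstacles born at level $n$, with $N$ independent of $M$. So for each $j$ it meets at most $2NM/\theta$ of them.

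The potential of a ball of level $n$ is the sum of $2^{n-n'}$ over all obstacles that meet it and are born before level $n$, where $n'$ is the level at which the obstacle is due. A ball of level $0$ has potential $0$. Suppose that a ball of level $n$ has potential less than $1$. Every obstacle that meets it and is born at level at most $n$ is then due at level at least $n+1$, and so meets at most one child. Hence the potentials of the children sum to at most $2(1+2NM/\theta)$. For large $M$, at least $e^{\delta_1M}$ children have potential less than $1$.

Keep these children and iterate. The resulting Cantor set meets no obstacle. Dividing mass equally among the children kept gives $\nu$.
\end{proof}

\begin{rem}[Examples]
\leavevmode
\begin{enumerate}
\item For a convex cocompact Kleinian group, such as a Schottky group, Theorem \ref{main} gives $\dim E_\psi(\xi)=\delta/\underline\lambda(\psi)$ for all $\xi\in\Lambda$ and all admissible $\psi$. For loxodromic fixed points $\xi$, the same formula holds in every non-elementary Kleinian group, finitely generated or not.
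\item Let $\xi$ be a parabolic point of rank $k$ of a geometrically finite Kleinian group, and let $\psi(r)=r^\lambda$ with $\lambda>1$. Theorem \ref{main} and the formula of Hill and Velani \cite{HV} for $\dim W_\psi(\xi)$ give
\[
\dim E_\psi(\xi)=\min\Big\{\frac\delta\lambda,\ \frac{\delta+k(\lambda-1)}{2\lambda-1}\Big\}.
\]
\item Let $\Gamma\backslash\mathbb H^{n+1}$ be a non-compact manifold of finite volume, and let $F$ be the distance from the base point in it. The rays with $\limsup F(x(t))/t\geq a$ form a set of dimension $n(1-a)$ for $0\leq a\leq1$, by \cite{MP}. So if $\varphi$ is as in Theorem \ref{excursions} and $\varphi(t)/t\to a\in[0,1)$, the rays with $\limsup(F(x(t))-\varphi(t))=0$ also form a set of dimension $n(1-a)$.
\item Give the two generators of the free group edge lengths $\ell_1$ and $\ell_2$ in the Cayley tree. The conclusion of Theorem \ref{main} holds if and only if $\ell_1/\ell_2$ is irrational. The counterexample in \cite{BGN} is the case $\ell_1=\ell_2$.
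\end{enumerate}
\end{rem}

\section{Proof of main result}

In this section the length spectrum is non-arithmetic. We first build a Cantor set whose rays follow prescribed segments at prescribed times. We then choose the segments and the times. Unless stated otherwise, constants in $O(\cdot)$ depend only on $C$ and $R_0$. Constants in $\ll$ may depend on all the data fixed before the induction, but not on the stage or the scale.

\subsection{The Cantor set}

\begin{defn}\label{packet}
Let $s,\beta>0$. An \emph{$(s,\beta)$-packet of scale $T$} is a finite set $\cW\subset\Gamma$, together with a probability vector $(m_w)_{w\in\cW}$ and real numbers $L_w\geq T$, such that
\begin{enumerate}[label=(\alph*)]
\item $\sum_{w:\,(w|p)\geq t}m_w\leq e^{\beta T-st}$ for all $p\in\overline X$ and $t\geq0$;
\item $(w|w')\geq\sqrt T$ for all $w,w'\in\cW$, and $(w|w')\leq\min\{|w|,|w'|\}-\sqrt T$ if $w\neq w'$.
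\end{enumerate}
\end{defn}

The number $L_w$ is the time at which a ray should start to follow a translate of $[o,wo]$.

\begin{prop}\label{cantor}
Let $J$ and $R_0$ be as in Theorem \ref{BJ}, and let $\nu$ be a probability measure on $J$ with $\nu(B(z,r))\ll r^{\delta_1}$, where $\delta_1>s+\beta$. For every sequence $\eps_k\in(0,1)$ there are numbers $N_k>0$ with the following property. Suppose that $(s,\beta)$-packets $\cW_1,\cW_2,\dots$ are chosen in turn, the scale $T_k$ of $\cW_k$ being sufficiently large in terms of $k$ and the earlier packets. Then there is a compact set $\KK\subset\Lambda_c$ with $\dim\KK\geq s$ such that each $x\in\KK$ admits $w_k\in\cW_k$ and $P_k\in\Gamma$ satisfying the following. Here $\tau_0=0$, $\tau_k=|P_kw_k|$ and $L_k=\tau_k-|w_k|$.
\begin{enumerate}[label=\textup{\textbf{P.\arabic*}}]
\item\label{p1} $(P_k\inv|w_k)\leq C$ and $(x|P_kw_k)\geq\tau_k-C-1$.
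\item\label{p2} $|L_k-L_{w_k}|<\eps_k$.
\item\label{p3} For some $g\in\Gamma$ and $z\in\supp\nu$ we have $\rho\big(x(t),gz(t-\tau_{k-1})\big)=O(1)$ for $\tau_{k-1}\leq t\leq L_k-N_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $\gamma_0$ equal to the identity. At stage $k$ we pass from $\gamma=\gamma_{k-1}$ successively to
\[
\gamma b,\qquad P_k=\gamma bc,\qquad\gamma_k=\gamma bcw,
\]
where $b$ and $w=w_k$ are chosen independently at random, and $c$ is determined by $\gamma$ and $b$. There are finitely many possibilities at each stage, so $T_k$ can be taken large compared with every possible $|\gamma|=\tau_{k-1}$.

\medskip
\noindent\textbf{Choosing $b$.}
Let $n$ be a large number, specified below, and let $D$ be a large constant depending only on $C$ and $R_0$. Take a maximal $e^{D-n}$-separated subset $Z$ of $\supp\nu$. Partition $\supp\nu$ into Borel cells, one inside each ball $B(z,e^{D-n})$, $z\in Z$. For $z\in Z$ choose $b_z\in\Gamma$ with $\rho(b_zo,z(n))\leq R_0$.

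By Lemma \ref{connect} there is $f\in\cF$ such that the cells with $(\gamma\inv|fb_z)\leq C_0$ have total measure at least $1/\#\cF$. We choose $b=fb_z$ among these, with probability $p_b$ proportional to the measure of the cell. For two choices, $(b|b')=\min\{n,(z|z')\}+O(1)$. Therefore
\begin{equation}\label{bmass}
\sum_{b':\,(b|b')\geq t}p_{b'}\ll e^{-\delta_1t},\qquad p_b\ll e^{-\delta_1n},\qquad\big||\gamma b|-|\gamma|-n\big|\leq V/2,
\end{equation}
where $V=O(1)$. If $D$ is large enough, then also
\begin{equation}\label{bsep}
(\gamma b|\gamma b')\leq|\gamma|+(b|b')\leq\min\{|\gamma b|,|\gamma b'|\}-C-4\qquad(b\neq b').
\end{equation}

\medskip
\noindent\textbf{Choosing $c$ and $w$.}
Let $v_0$ and $\cC$ be given by Lemma \ref{tune} for $\eps_k/3$ and $V$, and put $N_k=v_0+V/2+1$. Divide $[T_k,\infty)$ into intervals of length $\eps_k/3$. The sum of $\eps_kL^{-2}$ over their left endpoints $L$ is less than $1$. So for some $L\geq T_k$, the set
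\[
\cW'=\{w\in\cW_k:|L_w-L|\leq\eps_k/3\}
\]
has weight at least $\eps_kL^{-2}$. We choose $w\in\cW'$ with probability proportional to $m_w$.

Now specify $n=L-|\gamma|-v_0-V/2$, so that $L-|\gamma b|\in[v_0,v_0+V]$. Fix $w^*\in\cW'$. Lemma \ref{tune}, applied to $\gamma b$ and $w^*$, gives $c$ such that $P=\gamma bc$ satisfies $\big||Pw^*|-|w^*|-L\big|<\eps_k/3$. For any $w\in\cW'$ we have $|Pw|-|w|=|P|-2(P\inv|w)$ and $(w|w^*)\geq\sqrt{T_k}$. So \eqref{stable} gives $(P\inv|w)\leq C$ and \ref{p2}, if $T_k$ is large. By Definition \ref{packet}(b),
\begin{equation}\label{wsep}
(Pw|Pw')\leq|P|+(w|w')\leq\min\{|Pw|,|Pw'|\}-C-4\qquad(w\neq w').
\end{equation}

\medskip
\noindent\textbf{Passing to the limit.}
Each of our steps replaces an element $g$ by $gh$, where $(g\inv|h)\leq C$ and $|h|\geq2C+1$. Thus $|gh|\geq|g|+1$ and $(g|gh)\geq|g|-C$. By \eqref{tri} and a geometric series, the successive orbit points converge to some $x\in\partial X$, and
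\begin{equation}\label{limit}
(x|g)\geq|g|-C-1\quad\text{for every $g$ in the sequence.}
\end{equation}
So $\rho(go,x(|g|))=O(1)$ for these $g$, and $x$ is conical. Property \ref{p1} follows. By convexity, $\rho(x(|\gamma|+t),\gamma fz(t))=O(1)$ for $0\leq t\leq n$, which gives \ref{p3}. Let $\KK$ be the compact set of all the limits $x$. It carries the law $\mathbb P$ of the random limit.

\medskip
\noindent\textbf{Calculating Hausdorff dimension.}
Fix $x\in\KK$, and let $\pi_k$ be the probability of its choices in the first $k$ stages. We show by induction that $\pi_k\leq e^{-s\tau_k}$, and that
\[
\mathbb P\{x':(x|x')\geq t\}\ll e^{-st}\qquad(\tau_{k-1}<t\leq\tau_k).
\]
If the choices for $x$ and $x'$ first differ at $b\neq b'$, then \eqref{tri}, \eqref{bsep} and \eqref{limit} give $(x|x')\leq|\gamma|+(b|b')+1\leq|\gamma b|$. If they first differ at $w\neq w'$, then \eqref{wsep} gives $(x|x')\leq|P|+(w|w')+1\leq|Pw|$ in the same way. So $(x|x')\geq t>\tau_{k-1}$ forces agreement in the first $k-1$ stages.

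Let $\gamma,b,P,w$ now refer to stage $k$ of $x$. If $t\leq|\gamma b|$, we must have $(b|b')\geq t-\tau_{k-1}-1$. By \eqref{bmass} the probability is $\ll\pi_{k-1}e^{-\delta_1(t-\tau_{k-1})}\leq e^{-st}$.

If $|\gamma b|<t\leq\tau_k$, we must have $b'=b$ and $(w|w')\geq t-|P|-1$. Since $|P|=L+O(1)$ and $T_k\leq L$, the probability of these choices is at most
\[
p_b\,\eps_k\inv L^2e^{\beta T_k-s(t-|P|-1)}\ll\eps_k\inv e^{\delta_1(\tau_{k-1}+N_k)}L^2e^{-(\delta_1-s-\beta)L}\,e^{-st}.
\]
For large $T_k$, it is therefore at most $e^{-st}$. At $t=\tau_k$ these choices include $w'=w$, so $\pi_k\leq e^{-s\tau_k}$. The mass distribution principle gives $\dim\KK\geq s$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $x\notin\Gamma\xi$ and $g\in\Gamma$, put
\[
S(x,g)=(x|g\xi)-|g|-\varphi(|g|).
\]
A point $x\in\Lambda_c\setminus\Gamma\xi$ lies in $E_\psi(\xi)$ if and only if $S(x,g)>0$ for infinitely many $g$ and $\limsup_{|g|\to\infty}S(x,g)=0$. The set $W_\psi(\xi)$ is the union of $E_\psi(\xi)$ and countably many sets $W_{e^{-\kappa}\psi}(\xi)$ with $\kappa>0$. So it suffices to fix $\kappa>0$ and $0<s<\dim W_{e^{-\kappa}\psi}(\xi)$, and to prove that $\dim E_\psi(\xi)\geq s$.

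By Frostman's lemma there are $s_1\in(s,\delta)$, a constant $R_0$ and a probability measure $\mu$ on $W_{e^{-\kappa}\psi}(\xi)$ with the following properties: $\mu(B(x,r))\ll r^{s_1}$, and $\mu$-almost every ray passes within $R_0$ of infinitely many orbit points. Choose $\beta,\delta_1,\delta'$ with
\[
\delta-s_1<\beta,\qquad s+\beta<\delta_1<\delta'<\delta.
\]
Take $J$ from Theorem \ref{BJ}, increasing $R_0$ if necessary. Choose $\eta\in(0,1/10)$, and then $\theta\in(0,\eta/100)$, so that
\begin{equation}\label{param}
s(1+\eta)<s_1,\qquad\beta':=\delta-s_1+\eta(1+s_1)<(1-2\eta)\beta,\qquad\frac{s_1\eta}{9\theta}>\beta.
\end{equation}
Let $R$ be a constant, depending only on $C$ and $R_0$, that is large enough for Step 5. Take $K$ and $\nu$ from Lemma \ref{clean}, and fix $z\in\supp\nu$.

Put $\kappa_k=\kappa/(2k)$. Choose $\eps_k\in(0,1)$ such that $\varphi$ varies by at most $\kappa_k/4$ on intervals of length $2\eps_k$, and let $N_k$ be given by Proposition \ref{cantor}. In Steps 1--3 we fix $k$ and construct packets $\cW_k$ of arbitrarily large scale.

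\medskip
\noindent\textbf{Step 1: Replacing the beginning of a ray.}
Almost every $x$ satisfies $(x|h_0)\geq|h_0|-R_0$ for infinitely many $h_0\in\Gamma$, whereas $\sum e^{-(\delta+\eta)|h_0|}$ converges. By the Borel--Cantelli lemma there are $h_0$, with $H:=|h_0|$ arbitrarily large, such that
\[
\mu\{x:(x|h_0)\geq H-R_0\}\geq e^{-(\delta+\eta)H}.
\]
Put $T=(1-2\eta)H$ and $A=\eta H/4$. Choose $a\in\Gamma$ with $\rho(ao,z(\eta H))\leq R_0$. For some $f\in\cF$, the inequality $(a\inv|fh_0\inv x)\leq C_0$ holds on a subset $\Omega$ of the above set with $\mu(\Omega)\gg e^{-(\delta+\eta)H}$. Put $q=afh_0\inv$, and let $m$ be the image under $q$ of the normalized restriction of $\mu$ to $\Omega$.

For $x,x'\in\Omega$, \eqref{move} gives $(qx|qx')\leq(x|x')-(1-\eta)H+O(1)$. Hence
\begin{equation}\label{mmass}
m(B)\ll e^{\beta'H}(\diam B)^{s_1}\quad\text{for all Borel sets }B.
\end{equation}
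Let $y=qx$ with $x\in\Omega$. Then $(y|a)\geq|a|-C_0$, so $\rho(y(t),z(t))=O(1)$ for $t\leq\eta H$. The amount by which the ray has been shortened is
\begin{equation}\label{shift}
L(y):=2(q\inv|x)-|q|=\lim_{t\to\infty}\big(t-\rho(q\inv o,x(t))\big)\geq H-2R_0-|af|\geq T.
\end{equation}
The rays $y(t)$ and $qx(t+L(y))$ approach each other as $t\to\infty$.

Call $y$ \emph{exceptional} if there are $g\in\Gamma$ and $u\geq\eta H/(3\theta)$ such that
\[
\rho\big(y(\eta H+v),g\xi(u+v)\big)\leq R\qquad(0\leq v\leq u/3).
\]
The point $y(\eta H)$ lies within $O(1)$ of $ao$. So by \eqref{count}, the exceptional $y$ with $\lfloor u\rfloor=n$ are covered by $\ll1$ sets of diameter $\ll e^{-n/3}$. By \eqref{mmass} and \eqref{param}, the exceptional points have measure $\ll e^{\beta'H-s_1\eta H/(9\theta)}$, and so have measure less than $1/2$ for large $H$. We discard them.

\medskip
\noindent\textbf{Step 2: Cutting out an excursion and choosing its time.}
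For $m$-almost every $y$ there are arbitrarily large $M\geq H$ and elements $h\in\Gamma$ with $\rho(ho,y(M))\leq R_0+1$. Choose $a'\in\Gamma$ with $\rho(a'o,z(\eta M))\leq R_0$, and $f'\in\cF$ with $(h\inv|f'a')\leq C_0$. Put $w=hf'a'$. Then
\begin{equation}\label{word}
|w|=(1+\eta)M+O(1),\qquad(w|y)\geq M-O(1).
\end{equation}
The point $w(t)$ of $[o,wo]$ lies within $O(1)$ of $z(t)$ for $t\leq\eta H$, of $y(t)$ for $t\leq M$, and of $hf'z(t-M)$ for $t\geq M$. Define
\begin{align*}
G(w)&=\{g\in\Gamma:(w|g)\geq A,\ \ |g|\leq(w|g\xi)\leq|w|-A\},\\
\Theta_w(L)&=\max_{g\in G(w)}\big[(w|g\xi)-|g|-\varphi(|g|+L)\big].
\end{align*}
The set $G(w)$ is finite. We claim that for almost every $y$, if $M$ is large enough, then $G(w)\neq\emptyset$ and $\Theta_w(L(y))>\kappa/2$.

Write $y=qx$, and take distinct $g_n$ with $S(x,g_n)>\kappa$. We first check that $g_no\to x$ for almost every $x$. For large $n$ we have $(x|g_n\xi)\geq|g_n|+1$, and so $(g_n|g_n\xi)\leq(x|g_n)+1$ by \eqref{stable}. If $(g|g\xi)\leq j$, then $(g\inv|\xi)\geq|g|-j$, so $g\inv o$ lies within $2j+1$ of $\xi(|g|)$. For fixed $j$, there are therefore boundedly many such $g$ with $|g|$ in any unit interval. The sum of $\mu(B(g\xi,e^{-|g|}))$ over these $g$ converges. The Borel--Cantelli lemma, applied for each integer $j$, gives $(x|g_n)\to\infty$.

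Now \eqref{move} gives
\[
|qg_n|=|g_n|-L(y)+o(1),\qquad(y|qg_n\xi)=(x|g_n\xi)-L(y)+o(1).
\]
As $\varphi$ is uniformly continuous, for large $n$ the element $g=qg_n$ satisfies
\[
(y|g)>A,\qquad|g|<(y|g\xi)<\infty,\qquad(y|g\xi)-|g|-\varphi(|g|+L(y))>\kappa/2.
\]
Since $wo\to y$ as $M\to\infty$, the claim follows by continuity.

Fix such $M=M(y)$ and $w$. The function $\Theta_w$ is continuous and tends to $-\infty$. By the intermediate value theorem there is $L_w\geq L(y)\geq T$ with
\begin{equation}\label{ivt}
\Theta_w(L_w)=\kappa_k.
\end{equation}

\medskip
\noindent\textbf{Step 3: Forming a packet.}
Consider the balls $B(y,De^{-M(y)})$ around the non-exceptional points $y$ of Step 2, where $D$ is a large constant. By the $5r$-covering lemma, there is a finite disjoint subfamily whose fivefold enlargements have a union of $m$-measure at least $1/4$. Let $\cW_k$ be the set of corresponding elements $w$. Partition this union into Borel sets $Y_w$, each inside the corresponding enlarged ball, and let $m_w$ be proportional to $m(Y_w)$.

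If $D$ is large, \eqref{tri} and \eqref{word} give $(w|w')\leq\min\{M,M'\}$ for elements coming from distinct balls. Also $(w|w')\geq\eta H-O(1)$ for all $w,w'$. So Definition \ref{packet}(b) holds for large $H$.

If $(w|p)\geq t$, then $|w|\geq t$, and \eqref{word} shows that $e^{-(y'|p)}\ll e^{-t/(1+\eta)}$ for all $y'\in Y_w$. Thus \eqref{mmass} gives
\[
\sum_{w:\,(w|p)\geq t}m_w\ll e^{\beta'H-s_1t/(1+\eta)}.
\]
By \eqref{param}, Definition \ref{packet}(a) holds for large $H$. Hence $\cW_k$ is an $(s,\beta)$-packet of scale $T_k=T$.

We now apply Proposition \ref{cantor}. By \ref{p2}, $\tau_{k-1}$ is bounded in terms of $\cW_{k-1}$. So we may take $T_k$ so large that $e^{-A}$ is much smaller than $\eps_k$ and $\kappa_k$, and
\begin{equation}\label{large}
\tau_{k-1}+N_k+N_{k+1}+K\leq\sqrt{T_k}\leq\theta T_k,\qquad\varphi(t)\geq6K+2N_{k+1}\quad(t\geq T_k).
\end{equation}
We obtain $\KK\subset\Lambda_c$ with $\dim\KK\geq s$. As $\Gamma\xi$ is countable, it remains to show that every $x\in\KK\setminus\Gamma\xi$ lies in $E_\psi(\xi)$. Fix such an $x$. When the stage $k$ is understood, we write $P,w,y,H,M,A$ for its data.

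\medskip
\noindent\textbf{Step 4: The intended approximations.}
Since $L_k=|P|-2(P\inv|w)$, it follows from \ref{p1}, \eqref{stable} and \eqref{move} that
\begin{equation}\label{local}
(Pp|Pp')=(p|p')+L_k+O(e^{-A})\qquad\text{if }(p|w)\geq A\text{ and }(p'|w)\geq A.
\end{equation}
For $g\in G(w)$, this applies to the points $wo$, $go$ and $g\xi$. Using \ref{p1} and \eqref{stable} again to replace $Pwo$ by $x$, we get
\[
|Pg|=|g|+L_k+O(e^{-A}),\qquad(x|Pg\xi)=(w|g\xi)+L_k+O(e^{-A}).
\]
Together with \ref{p2}, \eqref{ivt} and the choice of $\eps_k$, this gives
\begin{equation}\label{exact}
\tfrac12\kappa_k\leq\max_{g\in P_kG(w_k)}S(x,g)\leq\tfrac32\kappa_k.
\end{equation}
In particular $S(x,g)>0$ for infinitely many $g$.

\medskip
\noindent\textbf{Step 5: There are no other approximations.}
We claim that if $S(x,g)>0$ and $|g|$ is large, then $g\in P_kG(w_k)$ for some $k$. Since these sets are finite, \eqref{exact} then gives $\limsup S(x,g)=0$, as required.

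Put $\alpha=(x|g)$, $\omega=(x|g\xi)$, $\sigma=|g|-\alpha\geq0$ and $l=\omega-\alpha$. Then $l\geq\omega-|g|>\varphi(|g|)\geq1$, so $(g|g\xi)=\alpha+O(1)$ by \eqref{stable}. Applying \eqref{thin} to the triangle $o,go,g\xi$, and then to the rays from $o$ to $g\xi$ and $x$, we get
\begin{equation}\label{follow}
\rho\big(x(t),g\xi(u(t))\big)=O(1)\quad(\alpha\leq t\leq\omega),\qquad\text{where }u(t)=t-\alpha+\sigma.
\end{equation}
Since $l\geq\sigma$, we have $2\sigma\leq u(\omega)\leq2l$.

By \ref{p1}, $\rho(x(L_k+t),Pw(t))=O(1)$ for $0\leq t\leq|w|$. The time interval $[\tau_{k-1},\tau_k]$ thus consists of three \emph{clean intervals}
\[
[\tau_{k-1},L_k-N_k],\qquad[L_k,L_k+\eta H],\qquad[L_k+M,\tau_k],
\]
an interval of length $N_k$, and the \emph{core} $[L_k+\eta H,L_k+M]$. On a clean interval, the ray of $x$ is $O(1)$-close to a translate of a clean ray, by \ref{p3} and Step 2. On the core, $x(t)$ is $O(1)$-close to $Py(t-L_k)$. These constants and the one in \eqref{follow} depend only on $C$ and $R_0$, and we take $R$ larger than their sum. Hence
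\begin{equation}\label{overlap}
t'-t\leq\theta u(t)+K\leq2\theta l+K\qquad\text{if $[t,t']\subset[\alpha,\omega]$ lies in a clean interval.}
\end{equation}

Let $k$ be the last stage whose core begins no later than $\omega$. It exists because $\omega\geq|g|$ is large. We locate $[\alpha,\omega]$ in three steps.

(i) \emph{We have $\alpha<L_k+M$.} Otherwise $[\alpha,\omega]$ is covered by three clean intervals and an interval of length $N_{k+1}$. Then $l\leq6K+2N_{k+1}$ by \eqref{overlap}. Since $|g|\geq\alpha\geq T_k$ and $l>\varphi(|g|)$, this contradicts \eqref{large}.

(ii) \emph{We have $\omega\leq\tau_k-2A$.} The interval $[\alpha,\omega]$ is covered by $[0,\tau_{k-1}]$, the core of stage $k$, five clean intervals, and two intervals of lengths $N_k$ and $N_{k+1}$. So
\[
l\leq\tau_{k-1}+M+5(2\theta l+K)+N_k+N_{k+1},
\]
and \eqref{large} gives $l\leq2M$. By \eqref{overlap}, the part of $[\alpha,\omega]$ in $[L_k+M,\tau_k]$ has length at most $4\theta M+K\leq\eta M/4$. The latter interval has length $\eta M+O(1)$. Together with (i), this gives $\omega\leq\tau_k-\eta M/2\leq\tau_k-2A$.

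(iii) \emph{We have $\alpha\geq L_k+2A$.} Suppose not. Put $t_0=L_k+\eta H\leq\omega$ and $u_0=u(t_0)$. Applying \eqref{overlap} to $[L_k+2A,t_0]$ gives $\eta H/2\leq\theta u_0+K$, so $u_0\geq\eta H/(3\theta)$. By \eqref{overlap} and \eqref{large},
\[
t_0-\alpha\leq\tau_{k-1}+N_k+2(\theta u_0+K)\leq u_0/4.
\]
Thus $\sigma\geq3u_0/4$, and $\omega-t_0=u(\omega)-u_0\geq2\sigma-u_0\geq u_0/2$. If the core ended before $t_0+u_0/3$, then by (ii) the interval $[t_0+u_0/3,t_0+u_0/2]$ would lie in $[L_k+M,\tau_k]$. Then \eqref{overlap} would give $u_0/6\leq4\theta u_0/3+K$, which is false. So the core contains $[t_0,t_0+u_0/3]$, and \eqref{follow} gives
\[
\rho\big(y(\eta H+v),P\inv g\xi(u_0+v)\big)\leq R\qquad(0\leq v\leq u_0/3).
\]
This says that $y$ is exceptional, a contradiction.

Finally, put $g'=P\inv g$. By \eqref{move}, \ref{p1}, (ii) and (iii),
\[
(w|g')\geq(Pw|g)-|P|\geq\alpha-1-|P|\geq A,
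\]
and likewise $(w|g'\xi)\geq A$. By (ii) and \eqref{stable}, $(Pw|g\xi)=\omega+O(e^{-A})$. So \eqref{local} gives
\[
|g'|=|g|-L_k+O(e^{-A}),\qquad(w|g'\xi)=\omega-L_k+O(e^{-A}).
\]
As $|g|+1\leq\omega\leq\tau_k-2A$, we conclude that $g'\in G(w)$. This proves the claim, and with it the equality $\dim E_\psi(\xi)=\dim W_\psi(\xi)$.

\medskip
\noindent\textbf{Step 6: The value of the dimension.}
Put $\lambda=\underline\lambda(\psi)=1+\liminf\varphi(t)/t$, which is finite by uniform continuity. The series $\sum_g\psi(e^{-|g|})^s$ converges for $s>\delta/\lambda$, so $\dim W_\psi(\xi)\leq\delta/\lambda$. If $\xi\in\Lambda_c$ and $\varphi(t)/t$ converges, the reverse inequality follows from Theorem \ref{JB} with exponents decreasing to $\lambda$.

Suppose instead that $[o,\xi)$ stays within $R_0$ of $\Gamma o$. Let $0<s<\delta/\lambda$, and choose $\beta$ with $s(\lambda-1)<\beta<\delta-s$. There are arbitrarily large $T$ with $s(\varphi(T)+3\sqrt T)\leq\beta T$. Choose $w\in\Gamma$ with $wo$ within $R_0$ of $\xi(\varphi(T)+2\sqrt T)$. Then $\{w\}$, with $L_w=T$, is an $(s,\beta)$-packet of scale $T$. Apply Proposition \ref{cantor} to such packets, with $\nu$ the Ahlfors regular measure on a set $J$ of dimension greater than $s+\beta$. For $x\in\KK$,
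\[
|P_k|=T_k+O(1),\qquad(x|P_k\xi)\geq T_k+\varphi(T_k)+2\sqrt{T_k}-O(1).
\]
Hence $\KK\setminus\Gamma\xi\subset W_\psi(\xi)$, and $\dim W_\psi(\xi)\geq s$. \qed

\subsection{Proof of Theorem \ref{excursions}}
As before, fix $\kappa>0$, and let $s>0$ be less than the dimension of the set of $x\in\Lambda_c$ where the upper limit exceeds $\kappa$. Take a Frostman measure $\mu$ on this set. We repeat Steps 1--3, with $\nu$ the Ahlfors regular measure on $J$ and $\eps_k=2^{-k}$. No exceptional points are discarded, and we now put
\[
\Theta_w(L)=\max_{A\leq t\leq|w|-A}\big[F(w(t))-\varphi(t+L)\big].
\]
Since $\rho(y(t),qx(t+L(y)))\to0$, there is $t\geq A$ with $F(y(t))-\varphi(t+L(y))>\kappa$. Also $w(t)\to y(t)$ as $M\to\infty$. So $\Theta_w(L(y))>0$ for large $M$, and we can choose $L_w\geq L(y)$ with $\Theta_w(L_w)=0$. Proposition \ref{cantor} gives a set $\KK\subset\Lambda_c$ of dimension at least $s$.

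Let $x\in\KK$. By \ref{p1} and \eqref{thin}, used at the base points $Pwo$ and $o$,
\[
\rho\big(x(L_k+t),Pw(t)\big)=O(e^{-A})\qquad(A\leq t\leq|w|-A).
\]
By \ref{p2} and uniform continuity, the maximum of $F(x(t))-\varphi(t)$ on $[L_k+A,\tau_k-A]$ tends to $0$ as $k\to\infty$.

On $[L_k-N_k,L_k]$ the ray is within $N_k+O(1)$ of $\Gamma o$. As $F$ is invariant and bounded on bounded sets, we have $F(x(t))-\varphi(t)\leq-1$ there if $T_k$ is chosen large enough. At all remaining times the ray is within $O(1)$ of $\Gamma o$, so along these times $F(x(t))-\varphi(t)\to-\infty$. Hence the upper limit is $0$ for every $x\in\KK$. \qed

\section{Necessity of the hypotheses}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $h\in\Gamma$ be loxodromic, with attracting point $\xi$, repelling point $\xi'$ and translation length $\ell$. Suppose that $\psi$ is non-decreasing, that $\varphi\to\infty$, and that $x\in E_\psi(\xi)$. There are distinct $g_n$ with $0<S(x,g_n)\to0$. They lie in infinitely many cosets of $\langle h\rangle$, because $g_n\xi\to x\notin\Gamma\xi$. Replacing $g_n$ by a shortest element of $g_n\langle h\rangle$ does not decrease $S(x,g_n)$. As $\limsup S(x,g)=0$, we may assume that each $g_n$ is shortest in its coset.

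Then $2(g_n\inv|h^j)\leq|h^j|$ for all $j$, by \eqref{move}. Since $|h^j|-(h^j|\xi)$ is bounded for $j\geq0$, the points $g_n\inv o$ do not accumulate at $\xi$. Passing to a subsequence, they converge to some $\zeta\in\Lambda\setminus\{\xi\}$. Put $t_n=|g_n|$ and $x_n=g_n\inv x$. By \eqref{move},
\[
(x|g_n\xi)-t_n=(x_n|\xi)-(g_n\inv|x_n)-(g_n\inv|\xi).
\]
The left side tends to infinity, so $x_n\to\xi$. We obtain
\begin{equation}\label{necessary}
\varphi(t_n)=(x_n|\xi)-(\zeta|x_n)-(\zeta|\xi)+o(1),\qquad t_n+\varphi(t_n)=(x|g_n\xi)+o(1).
\end{equation}
In each part we choose $\varphi$ so that \eqref{necessary} is impossible.

\medskip
\noindent\textbf{Part (1).}
Suppose that all translation lengths lie in $2p\Z$, where $p>0$. We use the classical relation between lengths and cross-ratios (see \cite{Otal,Dal1}). For loxodromic $a,b$ with four distinct fixed points,
\[
\ell(a^nb^n)-n\ell(a)-n\ell(b)\longrightarrow2\big[(a^+|a^-)+(b^+|b^-)-(a^+|b^-)-(b^+|a^-)\big].
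\]
Pairs of fixed points of loxodromic elements are dense in $\Lambda\times\Lambda$. So the expression in brackets lies in $p\Z$ for any four distinct points of $\Lambda$. It follows that
\[
U(y):=(y|y')+(y|y'')-(y'|y'')\pmod p
\]
does not depend on the choice of distinct $y',y''\in\Lambda\setminus\{y\}$. By \eqref{tri}, the map $U:\Lambda\to\R/p\Z$ is locally Lipschitz. If $X$ is a tree, it is locally constant. Under either hypothesis, the preimage $Z\subset\R$ of $U(\Lambda)$ is closed and nowhere dense. By \eqref{necessary}, $\varphi(t_n)\to-U(\zeta)$ and $t_n+\varphi(t_n)\to U(x)$ modulo $p$. Hence
\begin{equation}\label{both}
\operatorname{dist}(\varphi(t_n),-Z)\to0,\qquad\operatorname{dist}(t_n+\varphi(t_n),Z)\to0.
\end{equation}

Choose a closed interval $I\subset(0,p)\setminus Z$ of length $2r>0$. Choose a discrete $p$-periodic set $V\subset\R\setminus(-Z)$ with gaps at most $r$, and let $v_0<v_1<\cdots$ be its positive elements. Let $\chi:\R\to\R$ be the continuous function that increases linearly from $v_n$ to $v_{n+1}$ on $I+np$ for each $n\geq0$, and is locally constant elsewhere. It is $\frac12$-Lipschitz. So the formula
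\[
\varphi(u-\chi(u))=\chi(u)
\]
defines a non-decreasing Lipschitz function $\varphi$ tending to infinity. The corresponding $\psi$ is non-decreasing and admissible. For every $t$, either $t+\varphi(t)\in I+p\Z$ or $\varphi(t)\in V$. This rules out \eqref{both}, so $E_\psi(\xi)=\emptyset$. Since $\varphi$ grows at most linearly, Theorem \ref{JB} gives $\dim W_\psi(\xi)>0$.

\medskip
\noindent\textbf{Part (2).}
The function $Y(y)=(y|\xi)-(y|\xi')$ is proper on $\Lambda\setminus\{\xi,\xi'\}$ and satisfies $Y(hy)=Y(y)+\ell$. So along a subsequence, $Y(x_n)\to Y(y)$ modulo $\ell$ for some $y\in\Lambda\setminus\{\xi,\xi'\}$. By \eqref{necessary},
\[
\varphi(t_n)\longrightarrow Y(y)+(\xi|\xi')-2(\zeta|\xi)\pmod\ell.
\]
The right side is a locally Lipschitz function of $(y,\zeta)$. The limit set of a convex cocompact group is Ahlfors $\delta$-regular \cite{Bou}, so $\dim(\Lambda\times\Lambda)=2\delta<1$. Hence some real number $c$ is not congruent modulo $\ell$ to any value of this function. Put
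\[
\varphi(t)=c+\ell\,\lfloor(\lambda-1)t/\ell\rfloor.
\]
Then $\psi$ is non-decreasing, $\psi(r)\asymp r^\lambda$, and $E_\psi(\xi)=\emptyset$.
\end{proof}

\begin{rem}
For a Schottky group of $\mathbb H^n$ with $\delta<1/2$ and a loxodromic fixed point $\xi$, the exact set of every function $cr^\lambda$, with $c>0$ and $\lambda>1$, has dimension $\delta/\lambda$. Yet the exact set of a comparable step function is empty. So Theorem \ref{main} cannot be proved by an argument that treats all monotonic functions of the same order alike.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BF} P. Bandi and R. Fregoli, \emph{On the Hausdorff dimension of weighted exactly approximable vectors}, arXiv:2601.12121.

\bibitem{BGN} P. Bandi, A. Ghosh and D. Nandi, \emph{Exact approximation order and well-distributed sets}, Adv. Math. 414 (2023), 108871; arXiv:2208.14204.

\bibitem{BS} P. Bandi and N. de Saxc\'e, \emph{Hausdorff dimension and exact approximation order in $\R^n$}, arXiv preprint, 2023.

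\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, \emph{Sets of exact `logarithmic' order in the theory of Diophantine approximation}, Math. Ann. 321 (2001), 253--273.

\bibitem{BJ} C. Bishop and P. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. 179 (1997), 1--39.

\bibitem{Bou} M. Bourdon, \emph{Structure conforme au bord et flot g\'eod\'esique d'un CAT$(-1)$-espace}, Enseign. Math. 41 (1995), 63--102.

\bibitem{Bu} Y. Bugeaud, \emph{Sets of exact approximation order by rational numbers}, Math. Ann. 327 (2003), 171--190.

\bibitem{BuMo} Y. Bugeaud and C. G. Moreira, \emph{Sets of exact approximation order by rational numbers III}, Acta Arith. 146 (2011), 177--193.

\bibitem{Dal1} F. Dal'Bo, \emph{Remarques sur le spectre des longueurs d'une surface et comptages}, Bol. Soc. Brasil. Mat. 30 (1999), 199--221.

\bibitem{Dal2} F. Dal'Bo, \emph{Topologie du feuilletage fortement stable}, Ann. Inst. Fourier 50 (2000), 981--993.

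\bibitem{DSU} T. Das, D. Simmons and M. Urba\'nski, \emph{Geometry and dynamics in Gromov hyperbolic metric spaces}, Math. Surveys Monogr. 218, Amer. Math. Soc., 2017; arXiv:1409.2155.

\bibitem{FSU} L. Fishman, D. Simmons and M. Urba\'nski, \emph{Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces}, Mem. Amer. Math. Soc. 254 (2018), no. 1215; arXiv:1301.5630.

\bibitem{HLW} Y. He, B. Li and B. Wang, \emph{Hausdorff dimension for exactly approximable matrices}, arXiv:2610.03442.

\bibitem{HX} Y. He and Y. Xiong, \emph{Sets of exact approximation order by complex rational numbers}, Math. Z. 301 (2022), 199--223.

\bibitem{HV} R. Hill and S. Velani, \emph{The Jarn\'ik--Besicovitch theorem for geometrically finite Kleinian groups}, Proc. London Math. Soc. 77 (1998), 524--550.

\bibitem{How} J. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. 70 (1995), 581--604.

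\bibitem{Jar} V. Jarn\'ik, \emph{\"Uber die simultanen diophantischen Approximationen}, Math. Z. 33 (1931), 505--543.

\bibitem{Kim} I. Kim, \emph{Length spectrum in rank one symmetric space is not arithmetic}, Proc. Amer. Math. Soc. 134 (2006), 3691--3696.

\bibitem{MP} M. Meli\'an and D. Pestana, \emph{Geodesic excursions into cusps in finite-volume hyperbolic manifolds}, Michigan Math. J. 40 (1993), 77--93.

\bibitem{NS} B. Nica and J. \v Spakula, \emph{Strong hyperbolicity}, Groups Geom. Dyn. 10 (2016), 951--964.

\bibitem{Otal} J.-P. Otal, \emph{Sur la g\'eom\'etrie symplectique de l'espace des g\'eod\'esiques d'une vari\'et\'e \`a courbure n\'egative}, Rev. Mat. Iberoamericana 8 (1992), 441--456.

\bibitem{PP} J. Parkkonen and F. Paulin, \emph{Prescribing the behaviour of geodesics in negative curvature}, Geom. Topol. 14 (2010), 277--392.

\bibitem{Pat} S. J. Patterson, \emph{Diophantine approximation in Fuchsian groups}, Philos. Trans. Roy. Soc. London Ser. A 282 (1976), 527--563.

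\end{thebibliography}

\end{document}
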